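\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newcommand{\bA}{\mathbf A}\newcommand{\bB}{\mathbf B}\newcommand{\bE}{\mathbf E}
\newcommand{\bG}{\mathbf G}\newcommand{\bH}{\mathbf H}\newcommand{\bK}{\mathbf K}
\newcommand{\bL}{\mathbf L}\newcommand{\bS}{\mathbf S}\newcommand{\bT}{\mathbf T}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}\newcommand{\cV}{\mathcal V}\newcommand{\fS}{\mathfrak S}
\newcommand{\FF}{\mathbb F}\newcommand{\ZZ}{\mathbb Z}\newcommand{\RR}{\mathbb R}
\newcommand{\PGL}{\mathrm{PGL}}\newcommand{\PGSp}{\mathrm{PGSp}}
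\newcommand{\sgn}{\mathrm{sgn}}\newcommand{\Sh}{\mathrm{Sh}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Irr}{Irr}

\title[Reflection Character and Exceptional Dual Pairs]
{Decomposition of the Reflection Character for the Finite Exceptional Dual Pairs $(G_2,G')$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{exceptional Howe correspondence, reflection character, uniform projection, unipotent character}
\subjclass[2020]{Primary: 20C33}

\begin{document}

\begin{abstract}
In this paper we decompose into irreducibles the restriction of the reflection character of
$E_6(q)$, $E_7(q)$ and $E_8(q)$ to the dual pairs $G_2\times\PGL_3$, $G_2\times\PGSp_6$ and $G_2\times F_4$,
over every finite field of characteristic at least $5$.
This determines the whole exceptional Howe correspondence for these pairs, whose generic part was found by Gan.
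\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Let $\FF_q$ be a finite field of characteristic $p\geq5$, and let $\bE$ be the split adjoint group of type
$E_6$, $E_7$ or $E_8$ over $\FF_q$.
Algebraic groups are written in boldface, and their groups of rational points in ordinary type.
The group $\bE$ contains a product $\bK=\bG\times\bG'$, where $\bG$ has type $G_2$ and
\begin{enumerate}
\item $\bG'=\PGL_3$ for $E_6$;
\item $\bG'=\PGSp_6$ for $E_7$;
\item $\bG'=F_4$ for $E_8$.
\end{enumerate}
The counterpart of the Weil character for $E$ is the \emph{reflection character} $\Pi$,
the principal series unipotent character attached to the reflection representation of the Weyl group.
Write
\[
\Pi|_{G\times G'}=\sum_{\rho\in\Irr(G)}\rho\otimes\Theta(\rho).
\]
The assignment $\rho\mapsto\Theta(\rho)$ is the \emph{exceptional Howe correspondence}.
The problem is to find all constituents of every $\Theta(\rho)$, with their multiplicities.

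\subsection{}
This problem was taken up by Gan \cite{gan}, who determined the correspondence for generic representations.
The same pairs have been studied extensively over local fields (see for instance \cite{ms}, \cite{gs}, \cite{ls}).
Over finite fields, as far as we know, the complete decomposition has remained open.
We claim no novelty for individual lifts, unipotent or not, that are already obtained in \cite{gan}.

For classical dual pairs the answer is known; see the survey \cite{aubert}.
Srinivasan \cite{sri} found the uniform projection of the Weil character for large $q$,
and Aubert, Michel and Rouquier \cite{amr} conjectured the unipotent correspondence for symplectic and even orthogonal groups.
Their conjecture was proved by Pan \cite{pan-uniform}, \cite{pan-unipotent}, and by Ma, Qiu and Zou \cite{mqz}.

Our approach is taken from \cite{pan-uniform}.
There the uniform projection is first extended from large $q$ to all $q$ by means of Green functions.
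It is then cut into Lusztig families, and in each family it is recognized as the projection of an explicit relation
compatible with Lusztig's Fourier transform.
We carry out this plan for the exceptional pairs, where the groups attached to the families are no longer abelian.

\subsection{}
Apart from the trivial and the Steinberg character, the unipotent characters of $G$ form one family,
indexed by Lusztig's set $\cM(\fS_3)$.
The group $G'$ has a distinguished family indexed by $\cM(\Gamma')$, where $\Gamma'=\fS_1,\fS_2,\fS_4$ in the three cases.
Let
\[
\kappa\colon\Gamma'\longrightarrow\fS_3
\]
be the inclusion in the first two cases and the surjection in the third.
An element of $\cM(\Gamma)$ can be viewed as a function on commuting pairs in $\Gamma$,
so $\kappa$ gives a pull-back $\kappa^*$ which commutes with the Fourier transform.
This pull-back takes the place of the relation on symbols in \cite{pan-uniform}.

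\subsection{}
Our results (Theorems~\ref{T:uniform}, \ref{T:nonunip} and \ref{T:unip}) include the following.

\begin{thm*}
Let $p\geq5$.
For non-unipotent $\rho$, the character $\Theta(\rho)$ is given by Theorem~\ref{T:nonunip}.
The unipotent part of\/ $\Pi|_{G\times G'}$ is the sum of
\[
\sum_{x\in\cM(\fS_3)}\rho_x\otimes\rho_{\kappa^*\bar x}
\]
and the explicit principal series characters listed in Theorem~\ref{T:unip}.
The restriction to $G_2\times F_4$ is multiplicity free.
The restriction to $G_2\times\PGSp_6$ has exactly one repeated constituent, and its multiplicity is two.
\end{thm*}

The uniform projection is computed by induction on centralizers, as in \cite{sri}.
In the exceptional setting the induction rests on an inequality for root subsystems (Lemma~\ref{L:ineq}).
The device of replacing $q$ by its powers is also used in \cite{lu-sym}, \cite{reeder} and \cite{shi}.
To pass from the uniform projection to the character itself we combine positivity with Shintani descent.
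The use of Shintani descent in multiplicity problems goes back at least to \cite{kawanaka}.
Characteristics $2$ and $3$ are not treated.

\subsection{}
Section~\ref{S:roots} contains the combinatorics of roots and Weyl groups.
In Section~\ref{S:main} we review what is needed from Lusztig's theory and state the main results.
The uniform projection is computed in Section~\ref{S:uniform}, and the non-unipotent characters are treated in Section~\ref{S:nonunip}.
Sections~\ref{S:unipI} and \ref{S:unipII} deal with the unipotent characters, first outside and then inside the distinguished family.

\section{Roots and Weyl Group Characters}\label{S:roots}

\subsection{The dual pairs}\label{ss:pairs}
By the construction of Tits \cite{tits}, we have as a $\bK$-module
\begin{equation}\label{E:tits}
\mathfrak e=\mathfrak g\oplus\mathfrak g'\oplus(\mathbb O_0\otimes J_0).
\end{equation}
Here $\mathbb O_0$ and $J_0$ are the trace zero parts of the split octonions and of a split cubic Jordan algebra $J$
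of dimension $9$, $15$ or $27$.
The nonzero weights of $\mathbb O_0$ and $J_0$ are the short roots of $\bG$ and $\bG'$, each with multiplicity one.
(All roots of $\PGL_3$ are called short.)
The zero weight spaces have dimensions $1$ and $2$.

Let $\bS=\bT\times\bT'$ be a split maximal torus of $\bK$, with character group $X\oplus X'$ and Weyl group $W\times W'$.
The lattices $X,X'$ are the root lattices.
By (\ref{E:tits}), the centralizer $\bT_{\bE}$ of $\bS$ is a maximal torus of $\bE$.
Let $\Phi$ be its root system, and write $\bar\gamma$ for the restriction of $\gamma\in\Phi$ to $\bS$.
Either $\bar\gamma$ is a root of $\bK$, or $\bar\gamma=(\alpha,\beta)$ with $\alpha,\beta$ short roots of $\bG,\bG'$.
In the second case we call $\gamma$ \emph{mixed}.
Each pair $(\alpha,\beta)$ comes from exactly one root, which we also denote by $(\alpha,\beta)$.
For $\beta$ short, $(0,\beta)$ comes from exactly two roots.

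Normalize the inner product by $\gamma\cdot\gamma=2$ for $\gamma\in\Phi$, and regard $\gamma\mapsto\bar\gamma$ as an orthogonal projection.
Then $X$ and $X'$ are orthogonal.
We have $\sum_{\gamma\in\Phi}(\gamma\cdot x)^2=2h\,x\cdot x$, where $h=12,18,30$ is the Coxeter number.
Summing over orthonormal bases of $X_\RR$ and of $X'_\RR$ and using (\ref{E:tits}), we find
$\alpha\cdot\alpha=\frac23$ and $\beta\cdot\beta=1$ for short roots $\alpha,\beta$.
So $\gamma-\bar\gamma$ has square length $\frac13$ when $\gamma$ is mixed, and
\begin{equation}\label{E:third}
|\gamma\cdot\gamma'-\bar\gamma\cdot\bar\gamma'|\leq\tfrac13\qquad\text{for mixed }\gamma,\gamma'.
\end{equation}

\subsection{Mixed subsystems}
A \emph{mixed subsystem} is an irreducible root subsystem of $\Phi$ all of whose roots are mixed.
Let $\mathcal I$ be the set of linear maps $\iota\colon X\to X'$ which send short roots to short roots.
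Such a map is a similarity onto its image.
Put $D_\iota=\{(\alpha,\iota\alpha)\mid\alpha\text{ short}\}$.

\begin{lemma}\label{L:mixed}
The mixed subsystems are the sets $\{\pm(\alpha,\beta)\}$, of type $A_1$, and the sets $D_\iota$ for $\iota\in\mathcal I$, of type $A_2$.
If $D$ is mixed, restriction maps $\ZZ D$ isomorphically onto a direct summand of $X\oplus X'$
whose real span contains no root of\/ $\bK$.
\end{lemma}

\begin{proof}
An irreducible subsystem of rank at least $3$ contains a subsystem $\{e_i-e_j\}$ of type $A_3$.
If it were mixed, its projection to $X_\RR$ would give four equidistant points in a plane, which is impossible.
If $(\alpha,\beta)$, $(\alpha',\beta')$ and their difference are mixed roots, then $\alpha,\alpha'$ is a basis of $X$,
and $\alpha\mapsto\beta$, $\alpha'\mapsto\beta'$ defines an element of $\mathcal I$.
Conversely, let $\iota\in\mathcal I$ and let $\alpha,\alpha'$ be short roots at angle $\pi/3$.
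The restrictions of $(\alpha,\iota\alpha)$ and $(\alpha',\iota\alpha')$ have inner product $\frac13+\frac12$.
By (\ref{E:third}) the two roots have inner product $1$, so $D_\iota$ is a subsystem of type $A_2$.
The last assertion is clear from this description.
\end{proof}

For an automorphism $\varphi$ of a mixed subsystem $D$, put $\epsilon_D(\varphi)=1$ if $\varphi$ lies in the Weyl group of $D$,
and $\epsilon_D(\varphi)=-1$ otherwise.

\subsection{An inequality}
Let $\Psi\subset\Phi$ be an irreducible subsystem.
Let $h(\Psi)$ be its Coxeter number, $n(\Psi)$ the dimension of the span of $\bar\Psi$,
and $N(\Psi)$ the number of pairs $\pm a$ of roots of $\bK$ contained in $\bar\Psi$.

\begin{lemma}\label{L:ineq}
If\/ $\Psi$ is irreducible and not mixed, then $h(\Psi)-1<n(\Psi)+N(\Psi)$.
\end{lemma}

\begin{proof}
Write $h,n,N$ for the three numbers.
First suppose that $\Psi$ has no mixed root.
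Define positive roots in $\Psi$ by a linear form on $(X\oplus X')_\RR$ which vanishes on no $\bar\gamma$.
The highest root has height $h-1$, so there is a chain of $h-1$ positive roots along which the form strictly increases.
Hence $N\geq h-1$, which is enough.

Now let $\delta=(\alpha,\beta)\in\Psi$ be mixed.
Since $\bar\Psi$ also contains a root of $\bK$, we have $n\geq2$.
In an irreducible simply laced system, a root is a sum of two roots in exactly $h-2$ unordered ways.
We sort the decompositions $\delta=\gamma+\gamma'$ in $\Psi$ into three kinds.
\begin{enumerate}
\item Neither root is mixed.
Then $\{\bar\gamma,\bar\gamma'\}=\{(\alpha,0),(0,\beta)\}$.
There are at most two such decompositions, and if there is one, both $(\alpha,0)$ and $(0,\beta)$ lie in $\bar\Psi$.

\item Only $\gamma'$ is mixed.
Then $\bar\gamma$ is $(\alpha-\alpha',0)$ or $(0,\beta-\beta')$, with $\alpha'\neq\alpha$ or $\beta'\neq\beta$ short.
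This root of $\bK$ has positive inner product with $\bar\delta$ and differs from $(\alpha,0)$ and $(0,\beta)$.
It determines $\gamma'$, hence the decomposition.

\item Both roots are mixed.
Write $\alpha=\alpha_1+\alpha_2$, in the only possible way, as a sum of two short roots.
The decompositions are $(\alpha_1,\beta_i)+(\alpha_2,\beta-\beta_i)$ for $i=1,\dots,l$,
where the $\beta_i$ are distinct and $\beta_i\cdot\beta=\frac12$.
\end{enumerate}
Let $N_1$ be the number of those $N$ pairs which are not orthogonal to $\bar\delta$.
The list shows that $h-2\leq N_1+l$.
If $l=0$, then $h-1\leq N+1<N+n$.

Suppose $l\geq1$.
Then $\Psi$ contains a mixed subsystem of type $A_2$, so $n\geq3$ by Lemma~\ref{L:mixed}.
For $i>1$ we have $\beta_i\cdot\beta_1\in\{\frac12,0,-\frac12\}$.
In the first two cases $(\alpha_1,\beta_i)\cdot(\alpha_1,\beta_1)=1$ by (\ref{E:third}), so $(0,\beta_i-\beta_1)\in\bar\Psi$.
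In the third case $\beta-\beta_1-\beta_i$ has length zero, so this case occurs for at most one $i$.
Then $(\alpha_1,\beta_1)$ and $(\alpha_2,\beta_1)$ lie in $\Psi$ and have inner product $1$ by (\ref{E:third}),
so $(\alpha_1-\alpha_2,0)\in\bar\Psi$.
We have found $l-1$ roots of $\bK$ in $\bar\Psi$ orthogonal to $\bar\delta$.
No two are equal or opposite, since $\beta_i+\beta_j=2\beta_1$ is impossible.
Thus $N\geq N_1+l-1$, and $h-1\leq N+2<N+n$.
\end{proof}

\subsection{A character of $W\times W'$}\label{ss:weyl}
We have $W=\fS_3\times\{\pm1\}$, where $\fS_3$ is generated by the reflections $w_\alpha$ in short roots.
Let $1,r,\nu$ be the trivial, two-dimensional and sign characters of $\fS_3$.
The irreducible characters of $W$ are
\[
1=(1,+),\quad\sgn=(\nu,+),\quad\chi_1=(r,-),\quad\chi_2=(r,+),\quad\eta=(\nu,-),\quad\epsilon=(1,-),
\]
and $\chi_1$ is the reflection character.

The group $W'$ permutes the three diagonal idempotents of $J$.
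This gives a map $W'\to\fS_3$, trivial on reflections in long roots, by which we inflate $r$ and $\nu$ to $W'$.
Let $V$ be the reflection character of $W'$.
For $\PGSp_6$ we index characters by bi-partitions, so that $1=[3;-]$, $V=[2;1]$, $r=[21;-]$ and $\nu=[1^3;-]$.
For $F_4$, let $r_0$ be the analogue of $r$ with long and short roots exchanged, and put
$\Sigma=\mathrm{Sym}^2V-1$ and $\Lambda=\wedge^2V$.
Each product appearing in the $F_4$ column of the tables below is an irreducible character.

Fix $\iota\in\mathcal I$.
For $\PGL_3$ we have $\mathcal I=\iota W$ and $W'=\iota\fS_3\iota^{-1}$.
In the other two cases $W'$ is transitive on ordered pairs of short roots at angle $\pi/3$, hence on $\mathcal I$.
The stabilizer $W_0$ of $\iota$ is trivial for $\PGSp_6$, and is the Weyl group of a long $A_2$ for $F_4$.
In these two cases $w_\alpha\mapsto w_{\iota\alpha}$, $-1\mapsto-1$ defines an embedding $j\colon W\to W'$
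with $j(w)\iota=\iota w$, whose image commutes with $W_0$.

The group $W\times W'$ acts on $X(\bT_\bE)$ and on the set of mixed subsystems.
Define
\[
\cV(w)=\tr(w,X(\bT_\bE))+\sum_{D\text{ mixed},\ wD=D}\epsilon_D(w)\qquad(w\in W\times W').
\]

\begin{lemma}\label{L:V}
We have
\begin{align*}
\cV={}&1\otimes\cA_1+\sgn\otimes\cA_2+(\chi_1+\chi_2+\eta)\otimes\cA_3+(\chi_1+\chi_2+\epsilon)\otimes\cA_4\\
&+\chi_1\otimes\cB_1+\eta\otimes\cB_2+\chi_2\otimes\cB_3+\epsilon\otimes\cB_4,
\end{align*}
where the characters $\cA_i,\cB_i$ of\/ $W'$ are as follows:
{\small\[
\begin{array}{c|c|c|c}
\toprule
&\PGL_3&\PGSp_6&F_4\\
\midrule
\cA_1&2+2r&[3;-]+2[2;1]+[21;-]+[-;3]+[1;2]&1+V+r+\Sigma+rV+r_0V\\
\cA_2&\nu&[1^2;1]+[-;1^3]&rV+\nu r_0V\\
\cA_3&2r&[2;1]+[21;-]+[1^2;1]&V+r+rV\\
\cA_4&1&[3;-]+[1;2]&1+\Sigma\\
\midrule
\cB_1&\nu&[1;1^2]&r\Lambda+\nu\Sigma\\
\cB_2&2\nu&[1;1^2]+[1^3;-]&\Lambda+\nu\Sigma+\nu\\
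\cB_3&0&[-;21]&rr_0V+\nu V\\
\cB_4&0&0&\nu\Lambda\\
\bottomrule
\end{array}
\]}
\end{lemma}

\begin{proof}
The groups $W,W'$ act on the zero weight spaces of $\mathbb O_0,J_0$ by $\eta,r$.
Since $p$ does not divide $|W\times W'|$, (\ref{E:tits}) shows that $X(\bT_\bE)$ has character
$\chi_1\otimes1+1\otimes V+\eta\otimes r$.

Let $Z^+,Z^-$ be the characters of $W'$ on even and odd functions on the short roots.
The corresponding characters of $W$ are $1+\chi_2$ and $\chi_1+\eta$.
So the subsystems of type $A_1$ contribute $(1+\chi_2)\otimes Z^++(\chi_1+\eta)\otimes Z^-$.

If $(w,w')$ fixes $D_\iota$, then $\epsilon_{D_\iota}(w,w')=\epsilon(w)$.
For $\bG'\neq\PGL_3$ the stabilizer of $D_\iota$ is $\{(w,j(w)y)\mid w\in W,\ y\in W_0\}$.
Let $P^\pm$ be the part of $\Ind_{j(\fS_3)W_0}^{W'}1$ on which $-1$ acts by $\pm1$.
The subsystems of type $A_2$ then contribute
\[
\sum_{\sigma\in\{1,r,\nu\}}\bigl((\sigma,+)\otimes\sigma P^-+(\sigma,-)\otimes\sigma P^+\bigr).
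\]
For $\PGL_3$ the same formula holds with $P^+=P^-=1$.
Frobenius reciprocity and a count of dimensions give
{\small\[
\begin{array}{c|c|c|c}
\toprule
&\PGL_3&\PGSp_6&F_4\\
\midrule
Z^+&1+r&[3;-]+[21;-]+[1;2]&1+r+\Sigma\\
Z^-&r+\nu&[2;1]+[1^2;1]&V+rV\\
P^+&1&[3;-]+[1;2]&1+\Sigma+\nu\Lambda\\
P^-&1&[2;1]+[-;3]&rV+r_0V\\
\bottomrule
\end{array}
\]}
The coefficients of $1,\sgn,\chi_1,\eta,\chi_2,\epsilon$ in $\cV$ are respectively
\[
V+Z^++P^-,\quad\nu P^-,\quad1+Z^-+rP^+,\quad r+Z^-+\nu P^+,\quad Z^++rP^-,\quad P^+.
\]
To expand them, use $r^2=1+r+\nu$ and $\nu r=r$.
For $\PGSp_6$, multiplication by $\nu$ transposes both partitions, $r[-;3]=[-;21]$,
and $r\chi=\chi+\nu\chi$ for $\chi=[2;1],[1;2]$.
For $F_4$ we have $r\Sigma=\Sigma+\nu\Sigma$.
(These three characters have $3$-defect zero, and $r=1+\nu$ on $3$-regular elements.)
This yields the table in the statement.
\end{proof}

\section{The Finite Exceptional Howe Correspondence}\label{S:main}

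\subsection{Deligne--Lusztig virtual characters}\label{ss:DL}
Let $\bL$ be a connected reductive group with Frobenius map $F$, and let $\bL_s$ denote the connected centralizer of a semisimple element $s$.
For an $F$-stable maximal torus $\bA$ we have the virtual characters $R_{\bA,\theta}$ and the Green function $Q^\bL_\bA$ of \cite{dl}.
For a class function $f$, let $f^\sharp$ be its orthogonal projection to the span of all $R_{\bA,\theta}$, and put
\[
{}^*\!R_\bA f=\sum_{\theta\in\Irr(A)}\langle f,R_{\bA,\theta}\rangle\theta,\qquad
I_{\bL,\bA}(f)=\frac{|A|}{|L|}\sum_{u\in L\text{ unipotent}}Q^\bL_\bA(u)f(u).
\]
The character formula \cite[4.2]{dl} gives
\begin{equation}\label{E:char}
{}^*\!R_\bA f(s)=I_{\bL_s,\bA}\bigl(u\mapsto f(su)\bigr)\qquad(s\in A).
\end{equation}
The regular character is uniform, so $f(1)=f^\sharp(1)$.
Hence, as noted in \cite{pan-uniform},
\begin{equation}\label{E:pos}
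\text{a non-negative combination $f$ of irreducible characters with $f^\sharp=0$ is zero.}
\end{equation}

Let $k$ be an algebraic closure of $\FF_q$, and put $\bT^*=X\otimes k^\times$.
A root $\alpha$ gives an embedding $k^\times\to\bT^*$, $a\mapsto\alpha(a)$.
For $s\in\bT^*$ and $w\in W$ with $w(s^q)=s$, let $R_w(s)$ be the associated Deligne--Lusztig character.
The Lusztig series of $G$ are indexed by the $W$-orbits of such $s$.
As $\bG$ is adjoint, the stabilizer $W_s$ is generated by the reflections $w_b$ with $b^\vee(s)=1$.
It is the Weyl group of the centralizer $\mathbf C(s)$ of $s$ in the dual group.

By \cite[4.23]{lu-book}, the series of $s$ consists of characters $\rho_{s,\mu}$ indexed by the unipotent characters $\mu$ of $C(s)$.
Up to a sign depending only on $s$, the multiplicity of $\rho_{s,\mu}$ in $R_w(s)$ equals that of $\mu$
in the unipotent Deligne--Lusztig character of $C(s)$ attached to $w$.
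If the derived group of $\mathbf C(s)$ is split and $\mu$ is the principal series character attached to $\chi\in\Irr(W_s)$,
we write $\rho_{s,\chi}$.
We extend this notation additively in $\chi$, and omit $s$ when $s=1$.
All of this applies equally to $\bG'$ and $\bK$.

\subsection{Unipotent characters}\label{ss:fam}
For a finite group $\Gamma$, let $\cM(\Gamma)$ be the set of conjugacy classes of pairs $x=(g,\sigma)$ with $g\in\Gamma$ and
$\sigma\in\Irr(Z_\Gamma(g))$.
Put $\bar x=(g,\bar\sigma)$ and $\lambda_x=\sigma(g)/\sigma(1)$.
We identify $x$ with the conjugation invariant function on commuting pairs which sends $(g,h)$ to $\sigma(h)$
and vanishes when the first entry is not conjugate to $g$.
Lusztig's Fourier matrix $\{x,y\}$ is the matrix of the operator which exchanges the two entries.
For $\Gamma=\fS_n$ with $n\leq4$ it is real, symmetric and involutive, and it commutes with $x\mapsto\bar x$.
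We only need the rows
\begin{equation}\label{E:rows}
\{(1,\sigma'),(g,\sigma)\}=\frac{\sigma'(g)\sigma(1)}{|Z_\Gamma(g)|},\qquad
\{(g',1),(g,\sigma)\}=\frac1{|Z_\Gamma(g)|}\sum_{h\in Z_\Gamma(g),\ h\sim g'}\sigma(h).
\end{equation}

We recall the following from \cite[Chapters 4 and 11]{lu-book} and \cite[Chapter 13]{carter}.
The unipotent characters of $G$, $G'$ and $K$ fall into families $\{\rho_x\mid x\in\cM(\Gamma)\}$.
The families of $K$ are products of families of the two factors.
The Frobenius eigenvalue of $\rho_x$ is $\lambda_x$, and $\overline{\rho_x}=\rho_{\bar x}$.
The irreducible characters $\chi$ of the Weyl group are identified with certain labels, which we call \emph{principal}; these have $\lambda_\chi=1$.
Put $R_x=\sum_y\{x,y\}\rho_y$.
For principal $\chi$, the function $R_\chi$ is the average of $\chi(w)R_w(1)$ over the Weyl group.
The other $R_x$ are orthogonal to all uniform functions.
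In particular, $f\mapsto f^\sharp$ commutes with the projections to families, as it does with the projections to Lusztig series.

Let $g_2,g_2',g_3,g_4$ denote permutations of cycle type $2$, $2^2$, $3$, $4$,
and write $\sgn$ for the sign character of a symmetric group and for its restrictions.
The following two families are the \emph{distinguished} ones.
\begin{itemize}
\item For $G$, the family $\cF=\cM(\fS_3)$.
Its principal labels are $\chi_1=(1,1)$, $\eta=(1,r)$, $\chi_2=(g_2,1)$ and $\epsilon=(g_3,1)$.
The other labels are $x_+=(1,\sgn)$, $x_-=(g_2,\sgn)$, $z=(g_3,\omega)$ and $\bar z$, where $\omega$ has order $3$.
They give the cuspidal characters $G_2[1]$, $G_2[-1]$, $G_2[\omega]$, $G_2[\omega^2]$.

\item For $G'$, the family $\cF'=\cM(\Gamma')$ containing $\nu$.
For $\PGL_3$ it is $\{\nu\}$.
For $\PGSp_6$ its principal labels are $[1;1^2]=(1,1)$, $[1^3;-]=(1,\sgn)$ and $[-;21]=(g_2,1)$.
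For $F_4$ its principal labels include
\begin{gather*}
r\Lambda=(1,1),\quad\Lambda=(1,r\circ\kappa),\quad rr_0V=(g_2,1),\quad\nu\Lambda=(g_3,1),\\
\nu\Sigma=(g_2',1),\quad\nu=(g_2',\sgn),\quad\nu V=(g_4,1),
\end{gather*}
and also $(1,\mathrm{st})$, where $\mathrm{st}$ is the reflection character of $\fS_4$.
\end{itemize}
For $G_2$ and $F_4$, the two orientations of the Coxeter graph give two labellings with the same Fourier matrix and eigenvalues,
and we have chosen one of them.
In the same way $(1,\sgn)$ and $(g_2,1)$ may be exchanged in $\cM(\fS_2)$.

The only other families with more than one element have $\Gamma=\fS_2$.
Their principal labels are $[2;1],[21;-],[-;3]$ for $\PGSp_6$ and $V,r,r_0$ for $F_4$, the first one being $(1,1)$.

Pull-back of functions on commuting pairs along $\kappa$ is given by
\[
\kappa^*(g,\sigma)=\sum_{g'}(g',\sigma\circ\kappa|_{Z_{\Gamma'}(g')}).
\]
Here $g'$ runs over the classes of $\Gamma'$ lying over that of $g$, with representatives chosen so that $\kappa(g')=g$.
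Labels, and the notation $\rho_x$, are extended additively.
Define
\[
\Omega=\sum_{x\in\cM(\fS_3)}\rho_x\otimes\rho_{\kappa^*\bar x}.
\]

\begin{example}\label{Ex:F4}
For $\bG'=F_4$ we have $\kappa^*(g_3,\sigma)=(g_3,\sigma)$ and
\begin{align*}
\kappa^*(1,1)&=(1,1)+(g_2',1),&\kappa^*x_+&=(1,\sgn)+(g_2',\sgn),\\
\kappa^*(g_2,1)&=(g_2,1)+(g_4,1),&\kappa^*x_-&=(g_2,\sgn)+(g_4,\sgn),\\
\kappa^*(1,r)&=(1,r\circ\kappa)+(g_2',1)+(g_2',\sgn).
\end{align*}
For all three groups, $\kappa^*$ sends $\chi_1,\eta,\chi_2,\epsilon$ to the characters $\cB_1,\cB_2,\cB_3,\cB_4$ of Lemma~\ref{L:V}.
\end{example}

\subsection{The main results}
By Lemma~\ref{L:mixed}, a mixed subsystem $D$ defines a subtorus $\bT_D^*=\ZZ D\otimes k^\times$ of $\bT^*\times\bT'^*$.

\begin{theorem}\label{T:uniform}
Let $t\in\bT^*\times\bT'^*$ and $w\in W\times W'$ satisfy $w(t^q)=t$. Then
\[
\langle\Pi,R_w(t)\rangle_K=\delta_{t,1}\tr(w,X(\bT_\bE))+\sum_D\epsilon_D(w),
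\]
where $D$ runs over the mixed subsystems with $wD=D$ and $t\in\bT_D^*$.
In particular $\langle\Pi,R_w(1)\rangle_K=\cV(w)$.
\end{theorem}

For a short root $\beta$ of $\bG'$, the stabilizer $W'_\beta$ is trivial, of type $A_1\times A_1$, or of type $B_3$ in the three cases.
Define characters $Y^\pm$ of $W'_\beta$ by
\begin{equation}\label{E:Y}
\begin{array}{c|c|c|c}
\toprule
&\PGL_3&\PGSp_6&F_4\\
\midrule
Y^+&1&1\otimes1+\sgn\otimes\sgn&[3;-]+[1;2]\\
Y^-&1&1\otimes\sgn+\sgn\otimes1&[2;1]+[-;3]\\
\bottomrule
\end{array}
\end{equation}

\begin{theorem}\label{T:nonunip}
Let $s\neq1$ index a Lusztig series of $G$, and put $s'=\iota(s)$.
\begin{enumerate}
\item[(i)] Suppose that no reflection in a long root fixes $s$.
Then the adjoint group of\/ $\mathbf C(s')$ is that of\/ $\mathbf C(s)$, with an extra factor of type $A_2$ when $\bG'=F_4$, and
\[
\Theta(\rho_{s,\mu})=\begin{cases}
\rho_{s',\mu}+\rho_{s'^{-1},\mu},&\text{if\/ $\bG'=\PGL_3$ and $s^q\in\fS_3\cdot s$};\\
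0,&\text{if\/ $\bG'=\PGL_3$ and $s^q\notin\fS_3\cdot s$};\\
\rho_{s',\mu},&\text{if\/ $\bG'=\PGSp_6$};\\
\rho_{s',\mu\otimes1},&\text{if\/ $\bG'=F_4$}.
\end{cases}
\]
\item[(ii)] Otherwise $s=\alpha(a)$ and $s'=\beta(a)$, where $\alpha$ is short, $\beta=\iota\alpha$ and $a^q=a^{\pm1}$.
If $a\neq-1$, then $W_s=\fS_2$, $W'_{s'}=W'_\beta$ and
\[
\Theta(\rho_{s,1})=\rho_{s',1+Y^-},\qquad\Theta(\rho_{s,\sgn})=\rho_{s',Y^+}.
\]
If $a=-1$, then $W_s=\fS_2\times\langle w_\alpha\rangle$, $W'_{s'}=W'_\beta\times\langle w_\beta\rangle$, and for $\mu\in\{1,\sgn\}$
\[
\Theta(\rho_{s,1\otimes\mu})=\rho_{s',(1+Y^-)\otimes\mu},\qquad\Theta(\rho_{s,\sgn\otimes\mu})=\rho_{s',Y^+\otimes\mu}.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:unip}
With $\cA_i$ as in Lemma~\ref{L:V}, the sum of $\rho\otimes\Theta(\rho)$ over the unipotent characters $\rho$ of $G$ is
\[
\rho_1\otimes\rho_{\cA_1}+\rho_\sgn\otimes\rho_{\cA_2}
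+\rho_{\chi_1+\chi_2+\eta}\otimes\rho_{\cA_3}+\rho_{\chi_1+\chi_2+\epsilon}\otimes\rho_{\cA_4}+\Omega.
\]
\end{theorem}

The proofs proceed in four steps:
\begin{itemize}
\item Theorem~\ref{T:uniform} is a case of Proposition~\ref{P:uniform}, which is proved first for large fields and then for all fields.
\item Theorem~\ref{T:nonunip} follows from it by positivity of multiplicities (Section~\ref{S:nonunip}).
\item Outside the family $\cF\times\cF'$, Theorem~\ref{T:unip} is Proposition~\ref{P:small}.
\item Inside that family, it is Proposition~\ref{P:big}.
\end{itemize}

\begin{corollary}
\begin{enumerate}
\item[(i)] For $\bG'=F_4$, the character $\Pi|_K$ is multiplicity free and every $\Theta(\rho)$ is nonzero.
\item[(ii)] For $\bG'=\PGSp_6$, the only repeated constituent is $\rho_1\otimes\rho_{[2;1]}$, with multiplicity two.
Moreover $\Theta(\rho)=0$ exactly for $\rho=G_2[\omega],G_2[\omega^2]$.
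\item[(iii)] For $\bG'=\PGL_3$, all multiplicities are at most two.
\end{enumerate}
\end{corollary}

\begin{proof}
Read this off from Theorems~\ref{T:nonunip} and \ref{T:unip}.
\end{proof}

\section{The Uniform Projection}\label{S:uniform}
In this section we prove Theorem~\ref{T:uniform}.
We enlarge the statement to a class of subgroups which is closed under taking centralizers, and argue by induction.

\subsection{The reflection function}
On the character group of an $F$-stable torus $\bB$, the map $F$ acts as $q\varphi$ with $\varphi$ of finite order.
We have $|B|=\det(q-\varphi)$, and we put $\tau(\bB)=\tr\varphi$.
For any connected reductive $\bL$, not necessarily split, define
\[
\Pi_\bL=\frac1{|W_\bL|}\sum_{w\in W_\bL}\tau(\bB_w)R_{\bB_w,1},
\]
where $\bB_w$ is an $F$-stable maximal torus of type $w$.
By the orthogonality relations, ${}^*\!R_\bB\Pi_\bL$ is the constant $\tau(\bB)$ for every $F$-stable maximal torus $\bB$.

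Suppose that $\bL$ is simple and simply laced, with Coxeter number $h$.
The reflection representation of $W_\bL$ is alone in its family.
So $\Pi_\bL$ is an irreducible character up to sign \cite[4.23]{lu-book}, and $\Pi_\bE=\Pi$.
The value $\Pi_\bL(1)$ is the fake degree $\sum\zeta_iq^{m_i}$, where the $m_i$ are the exponents and the $\zeta_i$ are roots of unity.
Hence
\begin{equation}\label{E:deg}
|\Pi_\bL(1)|\leq\operatorname{rank}(\bL)\,q^{h-1}.
\end{equation}
For the types $A_1$, $A_2$ and ${}^2\!A_2$ the value is $q$, $q+q^2$ and $q-q^2$.

Unipotent elements and Green functions are unchanged on dividing by the centre, and are multiplicative in direct products.
Also, the constant function $1$ on unipotent elements is a combination of Green functions, and $I_{\bL,\bB}(1)=1$.
Consequently, if $\pi\colon\bL\to\bL'$ is a surjective homomorphism commuting with $F$,
then Green functions of $\bL'$ pull back to combinations of Green functions of $\bL$, and
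\begin{equation}\label{E:pull}
I_{\bL,\bB}(f\circ\pi)=I_{\bL',\pi\bB}(f).
\end{equation}

\begin{lemma}\label{L:refl}
Let $\bL$ be connected reductive.
\begin{enumerate}
\item[(i)] If $s\in L$ is semisimple and $u\in L_s$ is unipotent, then $\Pi_\bL(su)=\Pi_{\bL_s}(u)$.
\item[(ii)] Let $\pi_i\colon\bL\to\bL_i$ be the projections to the $F$-stable simple factors of the adjoint group,
and let $\bB$ be an $F$-stable maximal torus. On unipotent elements,
\[
\Pi_\bL-\tau(\bB)=\sum_i\bigl(\Pi_{\bL_i}\circ\pi_i-\tau(\pi_i\bB)\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A combination of Green functions is determined by its values under all the functionals $I$.
In (i), both sides are combinations of Green functions of $\bL_s$ by \cite[4.2]{dl}.
By (\ref{E:char}), $I_{\bL_s,\bB}$ takes the value $\tau(\bB)$ on each of them.

In (ii), the simple factors which are not $F$-stable contribute nothing to the trace.
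So $c=\tau(\bB)-\sum_i\tau(\pi_i\bB)$ is the value of $\tau$ on the connected centre, and is independent of $\bB$.
By (\ref{E:pull}), every $I_{\bL,\bB}$ takes the same value on $\Pi_\bL$ and on $c+\sum_i\Pi_{\bL_i}\circ\pi_i$.
\end{proof}

\subsection{Admissible triples}
We define recursively, over $k$, a class of \emph{admissible triples} $\bL\supset\bH\supset\bA$.
In each of them $\bL$ is simple adjoint, $\bH$ is connected reductive, and $\bA$ is a maximal torus of $\bH$.
Each comes with a maximal torus $\bT_\bL\supset\bA$ of $\bL$ whose root system is a subsystem $\Psi$ of $\Phi$.

The triple $(\bE,\bK,\bS)$ is admissible.
Let $(\bL,\bH,\bA)$ be admissible, let $s\in\bA$, and let $\Psi'$ be an irreducible component of
$\Psi_s=\{\gamma\in\Psi\mid\gamma(s)=1\}$.
Let $\pi\colon\bL_s\to\bL'$ be the projection to the corresponding factor of the adjoint group.
Then $(\bL',\pi\bH_s,\pi\bA)$ is admissible, with $\bT_{\bL'}=\pi\bT_\bL$.

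By construction there is a surjection $\bS\to\bA$, under which $\gamma\in\Psi$ pulls back to $\bar\gamma$.

\begin{lemma}\label{L:adm}
In an admissible triple, $\bT_\bL$ is the centralizer of\/ $\bA$, and $\dim\bA=n(\Psi)$.
The roots of\/ $\bH$ pull back to the roots of\/ $\bK$ lying in $\bar\Psi$.
So $\bH$ has $N(\Psi)$ positive roots.
\end{lemma}

\begin{proof}
The first two claims hold because no $\bar\gamma$ is zero and $\bL$ is adjoint.
We check that the third passes from $\bH$ to $\pi\bH_s$.
A root of $\pi\bH_s$ is a weight on the Lie algebra of $\bL'$, so it pulls back to an element of $\bar\Psi'$.
This element is a positive multiple of a root of $\bH_s$.
By (\ref{E:tits}) it is then equal to that root.
Conversely, let $a=\bar\gamma$ be a root of $\bK$ with $\gamma\in\Psi'$.
Then $a$ is a root of $\bH$ which is trivial at $s$, hence a root of $\bH_s$.
Since $\langle\gamma,a^\vee\rangle=2$, the map $\pi$ is nontrivial on the rank one subgroup attached to $a$.
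So $a$ gives a root of $\pi\bH_s$.
\end{proof}

\subsection{The induction}

\begin{proposition}\label{P:uniform}
Let $(\bL,\bH,\bA)$ be admissible.
Let $F$ be a Frobenius map of\/ $\bL$, relative to any power $q$ of $p$, which preserves $\bH$ and $\bA$,
and write $F=q\varphi$ on $X(\bT_\bL)$. Then for $s\in A$,
\begin{equation}\label{E:main}
{}^*\!R_\bA(\Pi_\bL|_H)(s)-\tau(\bT_\bL)=\sum_D\epsilon_D(\varphi)\det(q-\varphi|\ZZ D),
\end{equation}
where $D$ runs over the $\varphi$-stable mixed subsystems contained in $\Psi_s$.
\end{proposition}

\begin{proof}
We use induction on $|\Psi|$, for all Frobenius maps at once.

(1) Suppose that $s\neq1$.
By (\ref{E:char}), Lemma~\ref{L:refl} and (\ref{E:pull}), the left side of (\ref{E:main}) is
\[
I_{\bH_s,\bA}(\Pi_{\bL_s})-\tau(\bT_\bL)
=\sum_{\Psi'}\bigl(I_{\pi\bH_s,\pi\bA}(\Pi_{\bL'})-\tau(\bT_{\bL'})\bigr),
\]
summed over the $\varphi$-stable components $\Psi'$ of $\Psi_s$.
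Each term is the left side of (\ref{E:main}) at the identity for the triple attached to $\Psi'$.
The right side splits in the same way, because a $\varphi$-stable irreducible subsystem of $\Psi_s$ lies in a unique component,
and that component is $\varphi$-stable.
As $\bL$ is adjoint, $\Psi_s\neq\Psi$, and the induction hypothesis applies.

It remains to show that the difference $c$ of the two sides at $s=1$ is zero.

(2) Suppose that $\Psi$ is mixed.
Then $\bH=\bA$, and the left side is $\Pi_\bL(1)-\tr\varphi$.
In type $A_1$ both sides equal $q-\varphi$.
In type $A_2$, with $\varphi$ in the Weyl group and of order $1$, $2$ or $3$, the claim reads
\begin{align*}
q+q^2-2&=3(q-1)+(q-1)^2,\\
q+q^2&=(q+1)+(q^2-1),\\
q+q^2+1&=q^2+q+1.
\end{align*}
The claim for $-\varphi$ follows on replacing $q$ by $-q$ and changing the sign of both sides.

(3) Suppose that $\Psi$ is not mixed and that $q$ is large.
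Write $h,n,N$ for $h(\Psi),n(\Psi),N(\Psi)$.
The implied constants below do not depend on $q$.
Let $\bT_D$ be the torus with character group $\ZZ D$.
As a function of $s\in A$, the term of $D$ in (\ref{E:main}) is $\epsilon_D(\varphi)$ times the pull-back of the regular character of $T_D$.
By Lemma~\ref{L:mixed} we have $\dim\bT_D<n$.
So (1) shows that
\[
\langle\Pi_\bL,R_{\bA,\theta}\rangle_H=c/|A|
\]
for all but $O(q^{n-1})$ of the $q^n+O(q^{n-1})$ characters $\theta$ of $A$.

A nontrivial element $y$ of $W_\bH(\bA)^F$ fixes $|(\bA^y)^F|=O(q^{n-1})$ characters.
So all but $O(q^{n-1})$ characters $\theta$ are in general position.
For these, $\pm R_{\bA,\theta}$ is irreducible of degree $|H|_{p'}/|A|=q^N+O(q^{N-1})$,
and each irreducible character arises from at most $|W_\bH|$ of them \cite[6.8, 7.1]{dl}.
Now $\pm\Pi_\bL|_H$ is a true character.
If $c\neq0$, its degree is therefore at least a positive constant times $q^{n+N}$.
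For large $q$ this contradicts (\ref{E:deg}) and Lemma~\ref{L:ineq}.
Hence $c=0$.

(4) Suppose that $\Psi$ is not mixed and that $q$ is arbitrary.
We adapt the argument by which \cite{pan-uniform} removes the restriction on $q$ from Srinivasan's formula.
Let $d$ be the order of the automorphism group of $\Psi$.
For $m\equiv1\pmod d$, let $c(m)$ be the value of $c$ for $F^m$.
Replacing $F$ by $F^m$ changes neither $\varphi$, nor the types of the tori $\bB_w$ of $\bL$, nor the numbers $\tau(\bB_w)$.

For a fixed $F$-stable maximal torus of a connected reductive group, the Green functions for the maps $F^m$
are the trace functions of one complex with Frobenius structure on the unipotent variety.
This is \cite[Theorem 1.14]{lu-green} for large $q$, and \cite[II, Theorem 5.5]{shoji-cs} in general.
Apply it to $\bA\subset\bH$ and to each $\bB_w\subset\bL$.
The Grothendieck trace formula then gives
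\[
|\bH^{F^m}|\,c(m)=\sum_ia_i\xi_i^m\qquad(m\equiv1\bmod d)
\]
for finitely many constants $a_i$ and $\xi_i\neq0$.
By (3) this vanishes for all large $m$ in the progression.
By the Vandermonde determinant it vanishes on the whole progression, so $c=c(1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:uniform}]
Apply the proposition to $(\bE,\bK,\bS)$, with $F$ twisted by a representative of $w$ in $\bK$.
It expresses ${}^*\!R_\bS(\Pi|_K)$ as the constant $\tr(w,X(\bT_\bE))$
plus the sum of $\epsilon_D(w)$ times the pull-back of the regular character of $T_D$.
Under duality, pull-back of characters corresponds to the inclusion of $\bT_D^*$ in $\bT^*\times\bT'^*$.
Taking the coefficient of the character dual to $t$ gives the theorem.
\end{proof}

\begin{example}
As a check, we recover $\Pi(1)$ from Theorem~\ref{T:uniform} for $E_8$.
Writing $\mathrm{fd}$ for the fake degree, the three kinds of terms give
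\[
2(q+q^5+q^7+q^{11})+(q^6-1)\,\mathrm{fd}(V+rV)+(q^2-1)(q^6-1)\,\mathrm{fd}(rV+\nu r_0V).
\]
Here $\mathrm{fd}(V)=q+q^5+q^7+q^{11}$, $\mathrm{fd}(rV)=q^3+q^5+q^7+2q^9+q^{11}+q^{13}+q^{15}$
and $\mathrm{fd}(\nu r_0V)=q^6\,\mathrm{fd}(rV)$.
The total is $q+q^7+q^{11}+q^{13}+q^{17}+q^{19}+q^{23}+q^{29}$, as it must be.
\end{example}

\section{Correspondence for Non-unipotent Characters}\label{S:nonunip}
In this section we prove Theorem~\ref{T:nonunip}.
Let $\Pi_t$ be the part of $\Pi|_K$ in the Lusztig series of $t$.
By Theorem~\ref{T:uniform} and (\ref{E:pos}), $\Pi_t=0$ unless $t$ lies in some $\bT_D^*$.
Each $\bT_D^*$ projects injectively to $\bT^*$, so $\Theta(\rho)$ is unipotent when $\rho$ is.

Below we determine $\Pi_t^\sharp$ through the Jordan decomposition, and so at first only up to one overall sign.
That sign is fixed by $\Pi_t^\sharp(1)=\Pi_t(1)\geq0$.

\subsection{Case (i)}
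Suppose that no reflection in a long root fixes $s$.
Then $W_s\subset\fS_3$.
Moreover $s\notin\alpha(k^\times)$ for every short $\alpha$, so only subsystems of type $A_2$ contribute.

Let $b$ be a root of $\bG'$.
If $b=\iota\alpha$ with $\alpha$ short, then $b^\vee\circ\iota=\alpha^\vee$.
Otherwise $b^\vee\circ\iota$ takes values in $\{0,\pm1\}$ on the short roots of $\bG$,
so it is zero or the coroot of a long root.
In the latter case $b^\vee(s')\neq1$.
This proves the assertion about $\mathbf C(s')$.

Let $\bG'\neq\PGL_3$.
Then $W'_{s'}=j(W_s)\times W_0$.
As $W'$ is transitive on $\mathcal I$, only the series of $t=(s,s')$ has to be considered.
The subsystems $D$ with $t\in\bT_D^*$ are the $D_{\iota x}$ with $x\in W_s$.
Choose $w_1\in W$ with $w_1(s^q)=s$.
For $y,y'\in W_s$, $y_0\in W_0$ and $w=(yw_1,j(y'w_1)y_0)$, Theorem~\ref{T:uniform} gives
\[
\langle\Pi,R_w(t)\rangle=\epsilon(w_1)\,\bigl|\{x\in W_s\mid x(yw_1)x^{-1}=y'w_1\}\bigr|.
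\]
The cardinality on the right is the inner product of the unipotent Deligne--Lusztig characters of $C(s)$ attached to $yw_1$ and $y'w_1$.
Hence $\Pi_t$ has the same uniform projection as $\sum_\mu\rho_{s,\mu}\otimes\rho_{s',\mu\otimes1}$,
where the factor $1$ is absent for $\PGSp_6$.
All simple factors of $\mathbf C(t)$ have type $A$, so all characters in the series are uniform, and the two characters are equal.

For $\PGL_3$, the set $\iota(Ws)$ consists of the two $W'$-orbits of $s'$ and $s'^{-1}$.
They are distinct because $W_s\subset\fS_3$.
If $w_1\in\fS_3$, the computation above applies to each of them.
If $w_1\notin\fS_3$, no pair $(yw_1,w')$ fixes an element of $\mathcal I$, and $\Theta(\rho_{s,\mu})=0$.

\subsection{Case (ii)}
Suppose that $s\neq1$ is fixed by a reflection $w_\ell$ in a long root.
The kernel of the corresponding coroot is $\alpha(k^\times)$, where $\alpha$ is a short root fixed by $w_\ell$.
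So $s=\alpha(a)$ with $a\neq1$.
For a short root, the pairing with any coroot other than plus or minus its own is $0$ or $\pm1$.
This gives $W_s$ and $W'_{s'}$ as stated, with $\fS_2=\langle w_\ell\rangle$.

Two non-proportional short roots form a basis of $X$.
So $\alpha_1(a_1)=s$ with $\alpha_1$ short forces $(\alpha_1,a_1)=(\alpha,a)$ or $(-\alpha,a^{-1})$.
In particular $a^q=a^{\pm1}$.
It also follows that a point $(s,s'')$ of some $\bT_D^*$ has $s''=\beta_1(a)$ with $\beta_1$ short.
So only $t=(s,s')$ has to be considered.
If $\beta_1(a)=\beta(a)$, then $\beta_1-\beta$ is divisible in $X'$ by the order of $a$.
Short roots are shortest vectors of $X'$, so either $\beta_1=\beta$, or $a=-1$ and $\beta_1=-\beta$.

Let $a\neq-1$.
The subsystems with $t\in\bT_D^*$ are $\{\pm(\alpha,\beta)\}$ and the $D_{\iota'}$ with $\iota'\alpha=\beta$.
Write $\alpha=\alpha_1+\alpha_2$ with $\alpha_1,\alpha_2$ short.
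Then $\iota'\mapsto\iota'\alpha_1$ identifies these $\iota'$ with the set $Y$ of short roots at angle $\pi/3$ from $\beta$,
and $w_\ell$ acts on $Y$ by $y\mapsto\beta-y$.
The set $Y-\frac12\beta$ consists of the vertices of a segment, a rectangle or a cube.
The characters of $W'_\beta$ on the even and odd functions on it are the $Y^\pm$ of (\ref{E:Y}).
Since $\epsilon(w_\ell)=-1$, the sum in Theorem~\ref{T:uniform} is, on $W_s\times W'_{s'}$, the character
\begin{equation}\label{E:caseii}
1\otimes(1+Y^-)+\sgn\otimes Y^+.
\end{equation}
If $a^q=a^{-1}$, the relevant elements $w$ form the coset of $(w_\alpha,w_\beta)$.
This element fixes every root of $\mathbf C(t)$, and it fixes each of the above $D$ with $\epsilon_D=1$.
So the same character describes the sum in this case too.

If $a=-1$, we must add the images of these subsystems under $w_\beta$.
Then (\ref{E:caseii}) is tensored with the character $\sum_\mu\mu\otimes\mu$ of $\langle w_\alpha\rangle\times\langle w_\beta\rangle$.

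For $\PGL_3$ and $\PGSp_6$ all characters of the series are uniform, and the proof is complete.
For $F_4$, the labels $[3;-]$ and $[1;2]$ are alone in their families,
while $[2;1]$ and $[-;3]$ can be taken as $(1,1)$ and $(g_2,1)$ in a family $\cM(\fS_2)$.
In such a family, (\ref{E:rows}) gives
\begin{equation}\label{E:cell2}
R_{(1,1)}+R_x=\rho_{(1,1)}+\rho_x\qquad\text{for }x=(g_2,1),\ (1,\sgn).
\end{equation}
So $\Pi_t$ has the same uniform projection as the character claimed in the theorem.
In each four-element family, the difference of the two is then a multiple of
\[
\rho_{(1,1)}-\rho_{(1,\sgn)}-\rho_{(g_2,1)}+\rho_{(g_2,\sgn)}.
\]
The claimed character contains neither $(1,\sgn)$ nor $(g_2,\sgn)$.
A nonzero multiple would therefore give $\Pi_t$ a negative multiplicity.
This proves Theorem~\ref{T:nonunip}.\qed

\section{Unipotent Characters I: The Small Families}\label{S:unipI}
In this section we prove Theorem~\ref{T:unip} outside the family $\cF_0=\cF\times\cF'$.
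For a label $x$ of a unipotent character of $K$, put
\[
M(x)=\langle\Pi,\rho_x\rangle,\qquad\widehat M(x)=\langle\Pi,R_x\rangle=\sum_y\{x,y\}M(y).
\]
Let $M_m(x)$ be the multiplicity $M(x)$ for the field $\FF_{q^m}$.
For principal $\chi$, Theorem~\ref{T:uniform} says that $\widehat M(\chi)$ equals $v(\chi):=\langle\cV,\chi\rangle$, over every field.

\subsection{Shintani descent}
We use three known facts.
\begin{enumerate}
\item[(S1)] For connected $\bL$, Shintani descent $\Sh_m$ is an isometry from the invariant functions on the coset $\bL^{F^m}F$
to the class functions on $L$.
It commutes with direct products and with restriction to connected $F$-stable subgroups \cite{dm}.

\item[(S2)] Let $\bL$ be split and let $\chi$ be principal.
Extend the character $\rho_\chi$ of $\bL^{F^m}$ by means of the action of $F$ on the flag variety.
For every $m\geq1$, the descent of this extension is $\sum_x\lambda_x^m\langle R_\chi,\rho_x\rangle\rho_x$,
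where $\lambda_x$ is the Frobenius eigenvalue \cite[Chapter III]{dm}.
We use this for $\bK$, and for the reflection character of $\bE$, whose descent is thus $\Pi$.

\item[(S3)] Let $\bL$ be $\bG$ or $\bG'$, so that the centre is connected and $p$ is good.
For sufficiently divisible $m$, the descent of an extension of any unipotent character $\rho_x$ of $\bL^{F^m}$
is $R_x$ times a root of unity \cite{shoji-exc}, \cite{shoji-sh}.
\end{enumerate}
Other conventions replace $\lambda_x$ by $\bar\lambda_x$ or $x$ by $\bar x$.
This makes no difference here, since $\Pi$ is real.

Let $\rho$ be an $F$-stable irreducible character of $\bK^{F^m}$.
On the coset $\bK^{F^m}F$, the inner product of the extended reflection character with an extension of $\rho$
is the trace of $F$, an operator of finite order, on the multiplicity space of $\rho$.
So (S1)--(S3) give
\begin{equation}\label{E:bound}
|\widehat M(x)|\leq M_m(x)\qquad\text{for all $x$ and all sufficiently divisible $m$}.
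\end{equation}

\begin{lemma}\label{L:sh}
For principal $\chi$ and every $m\geq1$,
\[
M_m(\chi)=\sum_x\lambda_x^m\{\chi,x\}M(x).
\]
In particular, $M_m(\chi)=v(\chi)$ if $12$ divides $m$.
\end{lemma}

\begin{proof}
Call the right side $e_\chi$.
By (S1) and (S2), it is the trace of an operator of finite order on a space of dimension $M_m(\chi)$.
So $|e_\chi|\leq M_m(\chi)$.
The sum $\sum_\chi\chi(1)\{\chi,x\}=\langle R_1(1),\rho_x\rangle$ vanishes unless $x$ is principal, and then $\lambda_x=1$.
Using Theorem~\ref{T:uniform} over $\FF_q$ and over $\FF_{q^m}$, we get
\[
\sum_\chi\chi(1)e_\chi=\langle\Pi,R_1(1)\rangle=\cV(1)=\sum_\chi\chi(1)M_m(\chi).
\]
This forces $e_\chi=M_m(\chi)$ for every $\chi$.
The last claim holds because $\lambda_x^{12}=1$ for all $x$.
\end{proof}

\subsection{Families other than $\cF_0$}
On $G$, (\ref{E:rows}) gives
\begin{equation}\label{E:cell3}
\begin{aligned}
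R_{\chi_1}+R_{\chi_2}+R_\eta&=\rho_{\chi_1}+\rho_{\chi_2}+\rho_\eta,\\
R_{\chi_1}+R_{\chi_2}+R_\epsilon&=\rho_{\chi_1}+\rho_{\chi_2}+\rho_\epsilon,\\
R_{\chi_1}-R_{\chi_2}+R_\eta&=\rho_\eta+\rho_{x_+}+\rho_{x_-},\\
2R_{\chi_1}-R_\eta&=\rho_{\chi_2}+\rho_\epsilon+\rho_{x_-}+\rho_z+\rho_{\bar z}.
\end{aligned}
\end{equation}

\begin{proposition}\label{P:small}
The part of\/ $\Pi|_K$ in a family $\cF_1\neq\cF_0$ is $\sum v(\chi)\rho_\chi$, summed over the principal labels $\chi\in\cF_1$.
\end{proposition}

\begin{proof}
In Lemma~\ref{L:V}, the part of $\cV$ outside $\cF_0$ is the sum of the four terms involving the $\cA_i$.
Each $\cA_i$ is a sum of labels which are alone in their families and of the pairs
$[2;1]+[21;-]$, $[2;1]+[-;3]$, $V+r$.
So (\ref{E:cell2}) and the first two lines of (\ref{E:cell3}) give
\begin{equation}\label{E:inv}
\sum_{\chi\in\cF_1}v(\chi)R_\chi=\sum_{\chi\in\cF_1}v(\chi)\rho_\chi.
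\end{equation}
The left side is the uniform projection of the $\cF_1$-part of $\Pi|_K$.

Take $m$ sufficiently divisible and work over $\FF_{q^m}$.
By Lemma~\ref{L:sh}, subtracting (\ref{E:inv}) from the $\cF_1$-part leaves a non-negative combination of non-principal characters.
It has zero uniform projection, so it vanishes by (\ref{E:pos}).
Now (\ref{E:bound}) gives $\widehat M(x)=0$ for all non-principal $x\in\cF_1$.
Hence the $\cF_1$-part over $\FF_q$ is uniform, and equals (\ref{E:inv}).
\end{proof}

\section{Unipotent Characters II: The Distinguished Family}\label{S:unipII}
Let $\Pi_0$ be the part of $\Pi|_K$ in $\cF_0$.
Our aim (Proposition~\ref{P:big}) is to show that $\Pi_0=\Omega$.
We first reduce this to the value of one multiplicity, that of the special label $x_0=((1,1),(1,1))$.
Note that $v(x_0)=1$, and that $\{x_0,x\}>0$ for all $x\in\cF_0$ by (\ref{E:rows}).

\subsection{Reduction to one multiplicity}

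\begin{lemma}\label{L:Omega}
We have $\langle\Omega,R_x\rangle=\langle\Omega,\rho_x\rangle$ for all $x\in\cF_0$, and $\Omega^\sharp=\Pi_0^\sharp$.
\end{lemma}

\begin{proof}
Pull-back along $\kappa$ commutes with exchanging the entries of a commuting pair.
So $x\mapsto\kappa^*\bar x$ intertwines the two Fourier matrices.
These are real and orthogonal, which gives the first claim.
By Example~\ref{Ex:F4}, $\langle\Omega,\rho_\chi\rangle=v(\chi)$ for principal $\chi\in\cF_0$.
The second claim follows.
\end{proof}

\begin{lemma}\label{L:rigid}
If $M(x_0)=1$, then $\Pi_0=\Omega$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:sh} with $m=1$,
\[
\sum_x\lambda_x\{x_0,x\}M(x)=M(x_0)=1=v(x_0)=\sum_x\{x_0,x\}M(x).
\]
So every constituent of $\Pi_0$ has eigenvalue $1$.
The same lemma now gives $M(\chi)=v(\chi)$ for all principal $\chi\in\cF_0$.

Write $\Pi_0=\sum_{x\in\cF}\rho_x\otimes\Theta_x$, and put $\Delta_x=\Theta_x-\rho_{\kappa^*\bar x}$.
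Every constituent of $\Theta_x$ has eigenvalue $\bar\lambda_x$.
By Lemma~\ref{L:Omega}, if $\sum a_x\rho_x$ is uniform, with real $a_x$, then $\sum a_x\Delta_x^\sharp=0$.

For principal $x$, the principal series part of $\Theta_x$ is $\rho_{\kappa^*x}$, so $\Delta_x$ is non-negative.
The first two lines of (\ref{E:cell3}) and (\ref{E:pos}) give $\Delta_x=0$.
The last two lines then give
\begin{equation}\label{E:Delta}
\Delta_{x_+}^\sharp=-\Delta_{x_-}^\sharp=(\Delta_z+\Delta_{\bar z})^\sharp.
\end{equation}

If $\bG'\neq F_4$, no character in $\cF'$ has an eigenvalue of order $3$.
So $\Delta_z=\Delta_{\bar z}=0$ and $\Delta_{x_\pm}^\sharp=0$.
This settles $\PGL_3$.
For $\PGSp_6$, pairing with $R_{(1,1)}$ shows that $\Theta_{x_\pm}$ is irreducible.
The four characters of $\cF'$ have distinct uniform projections, so $\Delta_{x_\pm}=0$.

Let $\bG'=F_4$.
We treat the cuspidal labels in turn, using (\ref{E:rows}) throughout.
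\begin{enumerate}
\item Considering eigenvalues, and since $\Pi$ is real, we have
$\Delta_z=c\rho_{(g_3,\bar\omega)}$ and $\Delta_{\bar z}=c\rho_{(g_3,\omega)}$ for one integer $c$.
The constituents $(g,\sigma)$ of $\Delta_{x_-}$ have eigenvalue $-1$, so $g$ has order $2$ or $4$ and commutes with no $3$-cycle.
Pairing (\ref{E:Delta}) with $R_{(g_3,1)}$ gives $0=-\frac23c$.
So $\Delta_z=\Delta_{\bar z}=0$ and $\Delta_{x_\pm}^\sharp=0$.

\item Put
\[
b_\pm(g)=\sum_\sigma\langle\Theta_{x_\pm},\rho_{(g,\sigma)}\rangle\frac{\sigma(1)}{|Z_{\fS_4}(g)|}.
\]
Pairing $\Theta_{x_+}$ with $R_{(1,1)}$ gives $\sum_gb_+(g)=\frac16$.
The centralizers of $g_2,g_3,g_4$ have order at most $4$, so $b_+$ is supported on $1$ and $g_2'$.
Pairing with $R_{(1,\mathrm{st})}$ gives $3b_+(1)=b_+(g_2')$.
Hence $b_+(1)=\frac1{24}$ and $b_+(g_2')=\frac18$.
So $\Theta_{x_+}=\rho_{(1,\sigma_1)}+\rho_{(g_2',\sigma_2)}$ with $\sigma_1,\sigma_2$ linear.
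Pairing with $R_{(g_2,1)}$ and $R_{(g_4,1)}$ gives $\sigma_1(g)+\sigma_2(g)=-2$
for the transpositions and the $4$-cycles $g$ in $Z_{\fS_4}(g_2')$.
These elements generate that group.
So $\sigma_1$ and $\sigma_2$ are both $\sgn$, and $\Delta_{x_+}=0$.

\item The function $b_-$ is supported on $g_2,g_2',g_4$.
Pairing $\Theta_{x_-}$ with $R_{(1,r\circ\kappa)}$ gives $b_-(g_2')=0$.
Pairing with $R_{(1,1)}$ and $R_{(1,\mathrm{st})}$ then gives $b_-(g_2)=b_-(g_4)=\frac14$.
Since the eigenvalues are $-1$, we get $\Theta_{x_-}=\rho_{(g_2,\sigma)}+\rho_{(g_4,\sgn)}$ for some $\sigma$.
Pairing with $R_{(g_2,1)}$ shows that $\sigma$ is $-1$ on both transpositions of $Z_{\fS_4}(g_2)$.
So $\sigma=\sgn$ and $\Delta_{x_-}=0$.\qedhere
\end{enumerate}
\end{proof}

\subsection{General case}

\begin{proposition}\label{P:big}
We have $\Pi_0=\Omega$ for every $q$ with $p\geq5$.
\end{proposition}

\begin{proof}
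Take $m$ sufficiently divisible.
Then $M_m(x_0)=1$ by Lemma~\ref{L:sh}, so the proposition holds over $\FF_{q^m}$ by Lemma~\ref{L:rigid}.
Let $\mathcal N$ be the set of non-principal labels occurring in $\Omega$.
They are the constituents with first entry $x_+$, $x_-$, $z$ or $\bar z$, and each occurs once.
By (\ref{E:bound}) and Lemma~\ref{L:Omega}, over $\FF_q$ we have
\begin{equation}\label{E:last}
\Pi_0=\Omega-\sum_{x\in\mathcal N}c_xR_x,\qquad c_x=1-\widehat M(x)\in[0,2].
\end{equation}
Thus $M(x_0)=1-\sum_{x\in\mathcal N}c_x\{x_0,x\}$, an integer which is at most $1$.
By (\ref{E:rows}),
\[
\sum_{x\in\mathcal N}\{x_0,x\}=\begin{cases}
\frac16,&\text{for }\PGL_3;\\[2pt]
\frac16\cdot\frac12+\frac12\cdot\frac12=\frac13,&\text{for }\PGSp_6;\\[2pt]
\frac16\bigl(\frac1{24}+\frac18\bigr)+\frac12\bigl(\frac14+\frac14\bigr)+2\cdot\frac19=\frac12,&\text{for }F_4.
\end{cases}
\]
So $M(x_0)=1$, unless $\bG'=F_4$ and $c_x=2$ for all $x\in\mathcal N$.

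In that case consider the label $((1,r),(g_3,1))$, which does not occur in $\Omega$.
By (\ref{E:rows}), its Fourier pairing with an element of $\mathcal N$ is $\frac19$ for
$(x_+,(1,\sgn))$, $(z,(g_3,\bar\omega))$ and $(\bar z,(g_3,\omega))$, and is zero for the other three.
By (\ref{E:last}) its multiplicity in $\Pi_0$ would be $-\frac23$, which is absurd.
Hence $M(x_0)=1$, and Lemma~\ref{L:rigid} applies.
\end{proof}

We saw in Section~\ref{S:nonunip} that $\Theta(\rho)$ is unipotent for unipotent $\rho$.
Theorem~\ref{T:unip} therefore follows from Lemma~\ref{L:V} and Propositions~\ref{P:small} and \ref{P:big}.

\end{document}
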